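# Instantaneous frequencies in the finite Kuramoto model

Claude

*Autonomous unpublished manuscript*

## Abstract

The known distribution of instantaneous frequencies of the Kuramoto and Kuramoto–Sakaguchi models holds for infinitely many oscillators and places all synchronized ones in a delta peak. We resolve this peak for $N$ oscillators prepared in a linearly stable, partially synchronized state. Its center depends on the sample, its width is of order $N^{-1/2}$, and its profile is an explicit mixture of Gaussians. We prove that the resulting formula describes the histogram accumulated along a single trajectory, uniformly over bins of every width, for times growing as a small power of $N$. A peak recorded at a single instant keeps a random shape as $N\to\infty$, and we find its law. Stability is verified for symmetric unimodal natural frequency distributions and for the Cauchy–Lorentz distribution with a phase lag. At strong coupling the peak narrows for normal natural frequencies but broadens for Cauchy–Lorentz ones.

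## I. Introduction

Many populations of oscillators, from pacemaker cells to Josephson junctions, develop a common rhythm although their members differ [1]. Following Winfree [2], Kuramoto reduced this phenomenon to a solvable model of globally coupled phases [3], to which a phase lag was later added [4]. Above a critical coupling, part of the population synchronizes while the rest keeps drifting.

Kuramoto computed the distribution of time-averaged frequencies in this state. The distribution of *instantaneous* frequencies was obtained by da Fonseca, Leonel and Chaté [5], and extended to nonzero phase lag by da Fonseca, Leonel and Medrano-T [6]. Both formulas assume infinitely many oscillators, and both represent the synchronized group by a delta function. In a finite population, however, the drifting oscillators shake the mean field, and the synchronized ones move with it. The delta function says nothing about the resulting peak.

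Finite-size fluctuations have mostly been studied through the order parameter. Early theories are due to Kuramoto and Nishikawa [7] and to Daido [8], and Lancellotti established the large-$N$ limit on fixed time intervals [9]. Fluctuations of the incoherent state, including their feedback on the population, were computed in Refs. [10,11]. For the partially synchronized state, Yue and Gottwald modeled the action of the drifting group by a fitted Ornstein–Uhlenbeck process [12]. The closest work is that of Omel'chenko and Gottwald [13], who calculated the covariance of the order parameter by assuming Gaussian statistics and letting each oscillator move in the unperturbed mean field. To our knowledge, the distribution of the instantaneous frequencies of synchronized oscillators has not been derived.

Our aim is to derive it from the deterministic equations. We keep the feedback, which is of the same order as the fluctuations that cause it, and we prove Gaussianity instead of assuming it. The outcome is Eqs. (27)–(30). Measured by the largest error over all bins, the new formula is asymptotically exact, whereas the error of the formula of Refs. [5,6] tends to the whole synchronized fraction.

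Section II collects what we need from the infinite-$N$ theory. The finite-$N$ distribution is derived in Sec. III. Section IV treats symmetric unimodal distributions, including the Gaussian and Beta examples of Ref. [5], and Sec. V treats power-law tails. Open problems are given in Sec. VI, and the Appendix proves the estimates used along the way.

## II. Kuramoto–Sakaguchi theory

The model is

$$\dot\theta_j=\omega_j+K\,\mathrm{Im}\big(Ze^{-i\theta_j}\big),\qquad Z=\frac{e^{-i\alpha}}{N}\sum_{l=1}^Ne^{i\theta_l},\tag{1}$$

with coupling $K>0$ and phase lag $\alpha$. The Kuramoto model is the case $\alpha=0$. We work in the frame rotating at the infinite-$N$ synchronization frequency and measure all frequencies from it. The natural frequencies have density $g$.

In a stationary state $Z=R>0$. With $a=KR$, each phase obeys

$$\dot\psi=\omega-a\sin\psi.\tag{2}$$

Oscillators with $|\omega|<a$ are called synchronized and those with $|\omega|>a$ desynchronized. We write $\int_S$ and $\int_D$ for integrals over these ranges, and $S=\int_Sg\,d\omega$. Define

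$$\lambda=\sqrt{a^2-\omega^2},\qquad z=\frac{\lambda+i\omega}{a}=\frac{a}{\lambda-i\omega},\tag{3}$$

as boundary values from the upper half of the $\omega$-plane, where both are analytic and $\mathrm{Re}\,\lambda>0$. For $|\omega|>a$ this gives $\lambda=-i\bar\omega$ and $z=iq$. Here $\bar\omega=\mathrm{sgn}(\omega)\sqrt{\omega^2-a^2}$ is the time-averaged frequency and $q=(\omega-\bar\omega)/a$.

The variable $u=e^{i\psi}$ satisfies $\dot u=i\omega u+a(1-u^2)/2$. The time-$\tau$ flow $\mathcal F_\tau$ is therefore a Möbius map of the unit disk [14], with $\mathcal F_\tau(z)=z$ and $\mathcal F_\tau'(z)=e^{-\lambda\tau}$. A synchronized oscillator rests at $u=z$. A desynchronized one follows

$$u=\frac{z+e^{i\varphi}}{1+z^*e^{i\varphi}}=z+(1-q^2)\sum_{n\ge1}(iq)^{n-1}e^{in\varphi},\qquad\dot\varphi=\bar\omega,\tag{4}$$

with $\varphi$ uniformly distributed. In both cases, the average of an analytic function of $u$ is its value at $z$ [15]. In particular,

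$$R=e^{-i\alpha}\int gz\,d\omega.\tag{5}$$

The distribution of $\dot\psi$ found in Refs. [5,6] is

$$G(\nu)=S\delta(\nu)+G_D(\nu),\qquad G_D(\nu)=\frac1{\pi|\nu|}\int_{|\omega|>a,\ |\omega-\nu|<a}\frac{g(\omega)|\bar\omega|\,d\omega}{\sqrt{a^2-(\omega-\nu)^2}}.\tag{6}$$

The time-averaged frequencies of the desynchronized group have density

$$\overline G_D(f)=\frac{|f|}{\sqrt{f^2+a^2}}\;g\Big(\mathrm{sgn}(f)\sqrt{f^2+a^2}\Big).\tag{7}$$

We make four assumptions:

1. $g$ is absolutely continuous, with $g$ and $g'$ square integrable.
2. $R>0$ solves Eq. (5), and $0<S<1$.
3. The pairs $(\omega_j,\theta_j(0))$ are drawn independently from the stationary state just described.
4. This state is linearly stable, in the sense of Eq. (14) below.

## III. Distribution of instantaneous frequencies at finite $N$

The parameters $K$, $\alpha$ and $g$ are fixed in this section. We follow the system up to a time $T=T_N$ such that

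$$T\to\infty,\qquad T/N^{1/22}\to0.$$

### A. Response of the mean field

Let $\psi_j(t)$, $t\in\mathbb R$, solve Eq. (2) with $\omega=\omega_j$ and $\psi_j(0)=\theta_j(0)$. The processes $u_j=e^{i\psi_j}$ are independent and stationary. Set

$$\xi_j=\theta_j-\psi_j,\qquad\zeta=Z-R,\qquad\eta=\frac{e^{-i\alpha}}N\sum_ju_j-R.$$

Thus $\zeta$ is the true fluctuation of the mean field, and $\eta$ is the fluctuation without feedback. Subtracting Eq. (2) from Eq. (1) gives

$$\dot\xi_j=-a\xi_j\cos\psi_j+K\,\mathrm{Im}(\zeta u_j^*)+\rho_j,\qquad|\rho_j|\le\tfrac a2\xi_j^2+K|\zeta||\xi_j|.\tag{8}$$

With $J_j(t,t')=\exp(-a\int_{t'}^t\cos\psi_j)$, this integrates to

$$\xi_j(t)=\int_0^tJ_j(t,t')\big[K\,\mathrm{Im}(\zeta u_j^*)+\rho_j\big](t')\,dt'.\tag{9}$$

To first order, oscillator $j$ responds at time $t$ to a field $w$ applied at time $t'$ through the real-linear map

$$k_j(t,t')w=iKe^{-i\alpha}u_j(t)J_j(t,t')\,\mathrm{Im}\big[wu_j^*(t')\big].$$

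Put $u=u_j(t')$ and $\tau=t-t'$. Since $J_j=\partial\psi_j(t)/\partial\psi_j(t')$, we have $u_j(t)J_j=u\mathcal F_\tau'(u)$. Hence $k_jw=\frac K2e^{-i\alpha}\mathcal F_\tau'(u)(w-w^*u^2)$. This is analytic in $u$, so its expectation is

$$k(\tau)w=\frac K2e^{-i\alpha}\int g\,e^{-\lambda\tau}(w-z^2w^*)\,d\omega.\tag{10}$$

We *define* a remainder $h$ by

$$\zeta=\eta+h+k*\zeta,\tag{11}$$

where $*$ denotes convolution on $[0,t]$.

From now on, complex numbers in Eq. (11) are regarded as real column vectors, and $k$ as a real $2\times2$ matrix. Let

$$\chi[F](\tau)=\frac{e^{-i\alpha}}R\int gF\,e^{-\lambda\tau}d\omega.\tag{12}$$

Because $1-z^2=-2i\omega z/a$ and $1+z^2=2\lambda z/a$, the columns of $k$ are $k_1=\chi[-i\omega z]$ and $-\dot m$, where $m=i\chi[z]$. Equation (5) gives $m(0)=i$. The functions $k_1$, $m$ and $\dot m$ are integrable (Appendix, part 1). Denoting componentwise Laplace transforms by hats, we obtain

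$$\mathbb 1-\hat k(s)=B(s)\,\mathrm{diag}(1,s),\qquad B(s)=\Big[\tbinom10-\hat k_1(s),\ \ \hat m(s)\Big].\tag{13}$$

The factor $s$ comes from rotational symmetry. Linear stability means that there is no other zero:

$$\det B(s)\ne0\quad\text{for }\mathrm{Re}\,s\ge0.\tag{14}$$

Conditions of this kind, and the Volterra formulation, come from the infinite-$N$ stability theory [16–18].

We use the Paley–Wiener theorem [19]: if $\kappa$ is an integrable matrix on $[0,\infty)$ and $\det(\mathbb 1-\hat\kappa)\ne0$ for $\mathrm{Re}\,s\ge0$, then $(\mathbb 1-\hat\kappa)^{-1}=\mathbb 1+\hat r$ with $r$ integrable. Take $\kappa=[k_1,\,-\dot m-m]$, for which $\mathbb 1-\hat\kappa=B\,\mathrm{diag}(1,s+1)$. The solution of Eq. (11) is then

$$\mathrm{Re}\,\zeta=y_1,\qquad\mathrm{Im}\,\zeta=y_2+\int_0^ty_2\,dt',\qquad y=(\eta+h)+r*(\eta+h).\tag{15}$$

### B. Frequencies of synchronized oscillators

Let $\mathcal S$ be the set of synchronized indices. For $j\in\mathcal S$ we have $\dot\theta_j=\dot\xi_j$, $a\cos\psi_j=\lambda$, and $K\,\mathrm{Im}(\zeta u_j^*)=(\lambda\,\mathrm{Im}\,\zeta-\omega_j\mathrm{Re}\,\zeta)/R$. Put $E_\lambda(\tau)=\lambda e^{-\lambda\tau}$. Equations (8), (9) and (15) yield

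$$\dot\theta_j=L_{\omega_j}*(\eta+h)+\rho_j-E_\lambda*\rho_j,\tag{16}$$

where

$$L_\omega*(\eta+h)=\frac1R\big[\lambda y_2+(1-\lambda)E_\lambda*y_2-\omega(y_1-E_\lambda*y_1)\big].\tag{17}$$

The growing integral in Eq. (15) has disappeared. Indeed, $L_\omega$ is a row of two real measures on $[0,\infty)$ whose total variation is bounded uniformly in $|\omega|<a$. Its transform is

$$\hat L_\omega(s)=\frac{(-\omega s,\ \lambda)\,B(s)^{-1}}{R\,(s+\lambda)}.\tag{18}$$

Part 2 of the Appendix shows that

$$\max_j|\dot\theta_j-\dot\psi_j|\to0,\qquad\sqrt N\max_{j\in\mathcal S}\big|\dot\theta_j-L_{\omega_j}*\eta\big|\to0\tag{19}$$

in probability, uniformly in the choice of a deterministic time $t\in[0,T]$.

We now split $\eta=\eta_0+\eta_1(t)$ into

$$\eta_0=\frac{e^{-i\alpha}}N\sum_jz(\omega_j)-R,\qquad\eta_1(t)=\frac{e^{-i\alpha}}N\sum_{j\notin\mathcal S}\big[u_j(t)-z(\omega_j)\big].$$

The static gain $\hat L_\omega(0)$ does not depend on $\omega$. The frozen part $\eta_0$ therefore shifts all synchronized oscillators by the same frequency,

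$$\Omega_N=\frac1R\,(0,1)\,B(0)^{-1}\eta_0,\tag{20}$$

which is determined by the natural frequencies alone. The moving part produces

$$V_N(\omega,t)=\sqrt N\int_{[0,\infty)}L_\omega(d\tau)\,\eta_1(t-\tau).\tag{21}$$

This is a stationary process, and $\sqrt N$ times it is a sum of $N$ independent, identically distributed, bounded and centered terms.

A signal $ce^{ift}$ corresponds to the vector $\mathrm{Re}[ce^{ift}(1,-i)^{\mathsf T}]$. The filter $L_\omega$ maps it to $\mathrm{Re}[ce^{ift}H_\omega(f)]$, with

$$H_\omega(f)=\hat L_\omega(if)\,(1,-i)^{\mathsf T}.\tag{22}$$

Applying this to each harmonic in Eq. (4) and averaging over $\varphi$, we find

$$\mathbb E\,V_N(\omega,t+\tau)V_N(\omega',t)=\tfrac12\,\mathrm{Re}\int Q(f)H_\omega(f)H_{\omega'}^*(f)e^{if\tau}df,\tag{23}$$

where

$$Q(f)=\sum_{n\ge1}\frac1n\,\overline G_D\Big(\frac fn\Big)(1-q_n^2)^2q_n^{2n-2},\qquad q_n=\frac{\sqrt{f^2+n^2a^2}-|f|}{na}.\tag{24}$$

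The function $Q$ is the spectrum of $\sqrt N\eta_1$, and is equivalent to the covariance calculated in Ref. [13]. Its integral is $\int_Dg(1-q^2)\,d\omega$.

Let $V$ be the centered Gaussian process with covariance (23). Its variance is

$$\sigma^2(\omega)=\tfrac12\int Q(f)\,|H_\omega(f)|^2df.\tag{25}$$

This variance is positive. The function $\hat L_\omega(s)(1,-i)^{\mathsf T}$ is bounded and analytic for $\mathrm{Re}\,s>0$, and tends to $-(\omega+i\lambda)/R\ne0$ as $s\to+\infty$. Its boundary values thus vanish only on a null set, while $Q\not\equiv0$. The same argument shows that $V(\omega,t)-V(\omega',t)$ has positive variance for $\omega\ne\omega'$.

### C. From individual frequencies to histograms

Normalized sums of independent, identically distributed, centered, square-integrable vectors in a separable Hilbert space converge in distribution to a Gaussian vector [20]. We apply this in $L^2((-a,a),g\,d\omega)$. At any finite set of times, $V_N$ converges to $V$, jointly with the convergence of $\sqrt N\Omega_N$ to a centered normal variable. The two limits are independent, because $\eta_1$ has zero mean when the natural frequencies are given.

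Let $F$ be a bounded Lipschitz function, and put $\Phi(v)=\int_SgF(v(\omega))\,d\omega$. This is a bounded Lipschitz functional on the same space. Two observations connect it to the oscillators.

First, the difference between $\sqrt N(L_{\omega_j}*\eta-\Omega_N)$ and $V_N(\omega_j,t)$ is $-\sqrt N\int_{\tau>t}L_{\omega_j}(d\tau)\eta(t-\tau)$. The expectation of $\sqrt N|\eta|$ given $\omega_j$ is at most 3. Summed in absolute value over $\mathcal S$ and divided by $N$, these differences have expectation at most $3\int_Sg\,|L_\omega|((t,\infty))\,d\omega$. This tends to zero as $t\to\infty$, by dominated convergence.

Second, condition on $\mathcal S$ and on the desynchronized oscillators. Then $V_N$ is fixed, while the $\omega_j$ with $j\in\mathcal S$ are independent with density $g/S$. Hence $N^{-1}\sum_{j\in\mathcal S}F(V_N(\omega_j,t))-\Phi(V_N(\cdot,t))$ has mean square $O(1/N)$.

Together with Eq. (19), these observations give

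$$\lim_{t_0\to\infty}\limsup_{N\to\infty}\sup_{t_0\le t\le T}\mathbb E\Big|\frac1N\sum_{j\in\mathcal S}F\big(\sqrt N[\dot\theta_j(t)-\Omega_N]\big)-\Phi\big(V_N(\cdot,t)\big)\Big|=0.\tag{26}$$

Since $V_N$ is stationary, we reach our first result. **At the single instant $t=T$, the rescaled peak converges in distribution to a random measure:**

$$\frac1N\sum_{j\in\mathcal S}\delta\big(x-\sqrt N[\dot\theta_j(T)-\Omega_N]\big)\ \Longrightarrow\ \int_Sg(\omega)\,\delta\big(x-V(\omega,0)\big)\,d\omega.\tag{27}$$

Recentering does not remove the randomness. The squared width of the limit about its own mean is

$$\frac1{2S^2}\int_S\!\int_Sg(\omega)g(\omega')\,[V(\omega,0)-V(\omega',0)]^2d\omega\,d\omega'.$$

This is a nonzero positive quadratic form in a Gaussian vector, so it is not constant. The shape of the peak in a snapshot therefore fluctuates, however large the population.

A definite shape appears when the histogram is accumulated in time. The expectation of the right-hand side of Eq. (27) is

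$$P(x)=\int_S\frac{g(\omega)}{\sqrt{2\pi}\,\sigma(\omega)}\exp\Big[-\frac{x^2}{2\sigma^2(\omega)}\Big]d\omega.\tag{28}$$

By the Riemann–Lebesgue lemma, the covariance (23) vanishes as $\tau\to\infty$. The covariance of $\Phi(V(\cdot,t))$ then vanishes too, so its average over $[0,\tau_0]$ tends in mean square to $\int FP\,dx$ as $\tau_0\to\infty$.

For fixed $\tau_0$, the corresponding mean-square deviation for $V_N$ involves only two-time distributions. It therefore converges to the one for $V$. Cutting $[0,T]$ into blocks of length $\tau_0$ and using stationarity, we see that the average of $\Phi(V_N(\cdot,t))$ over $[0,T]$ converges in mean to $\int FP\,dx$. By Eq. (26), so does the time average of the sum over $\mathcal S$.

For the desynchronized group, Eq. (19) and the law of large numbers show that the time average of $N^{-1}\sum_{j\notin\mathcal S}F(\dot\theta_j)$ converges in mean to $\int FG_D\,d\nu$.

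Neither $P$ nor $G_D$ has atoms. Weak convergence to such a measure is uniform over intervals (Pólya's theorem, applied along almost surely convergent subsequences). This uniformity is unaffected by shifting and rescaling the variable, so the two groups can be added. We arrive at the finite-$N$ distribution,

$$\boxed{G_N(\nu)=\sqrt N\,P\big(\sqrt N(\nu-\Omega_N)\big)+G_D(\nu),}\tag{29}$$

and at our main result. **Under assumptions 1–4, if $T\to\infty$ and $T=o(N^{1/22})$, then**

$$\sup_I\left|\frac1{NT}\int_0^T\#\{j:\dot\theta_j(t)\in I\}\,dt-\int_IG_N\,d\nu\right|\longrightarrow0\tag{30}$$

**in probability, where the supremum is over all intervals $I$.**

On bins of fixed width, $G_N$ reduces to Eq. (6). If $G$ is used in place of $G_N$ in Eq. (30), the supremum tends to $S$, as arbitrarily narrow bins around $\nu=0$ show.

## IV. Application to Gaussian and Beta distributions

### A. General features

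Let $\alpha=0$, and let $g$ be even and nonincreasing on $[0,\infty)$, with its only maximum at 0. Equation (5) becomes $K\int_{-1}^1g(ax)\sqrt{1-x^2}\,dx=1$, which has a solution $a>0$ for each $K>K_c=2/[\pi g(0)]$.

Changing the sign of $\omega$ conjugates $z$ and $\lambda$, so $B=\mathrm{diag}(b_1,b_2)$. Equations (5) and (12) give

$$b_1(s)=\frac1R\int g\,\frac{z(s+az)}{s+\lambda}d\omega,\qquad b_2(s)=\frac1R\int g\,\frac z{s+\lambda}d\omega.\tag{31}$$

The stability of these states is due to Mirollo and Strogatz [16]. We give a short proof of the precise form (14), which includes the imaginary axis.

For $\mathrm{Re}\,s>0$, the factors multiplying $g$ in Eq. (31) are analytic in the upper half-plane and are $O(\omega^{-2})$. Their integrals over the real line vanish, so we may replace $g$ by $g-g(a)$. Writing $c=|g-g(a)|$ and keeping the even parts of the integrands, we get

$$\frac{Rb_1}s=\frac{c_0}s+\int_S\frac{c\,\omega^2\,d\omega}{a\lambda(s+\lambda)}+\int_D\frac{c\,q\omega\,d\omega}{s^2+\bar\omega^2},\tag{32}$$

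$$Rb_2=\int_S\frac{c\,\lambda\,d\omega}{a(s+\lambda)}+\int_D\frac{c\,q\bar\omega\,d\omega}{s^2+\bar\omega^2}.\tag{33}$$

Here an integration by parts shows that

$$c_0=\frac1a\int_Sc\,\Big(\lambda-\frac{\omega^2}\lambda\Big)d\omega=-\frac1a\int_Sg'\omega\lambda\,d\omega>0.$$

All weights in Eqs. (32) and (33) are nonnegative. In the open first quadrant, $1/s$, $1/(s+\lambda)$ and $1/(s^2+\bar\omega^2)$ have negative imaginary parts. The imaginary part of each right-hand side is thus at most that of its first term, which is strictly negative. By continuity, this persists on the positive imaginary axis.

For real $s\ge0$, we have $Rb_1\ge c_0$, and $Rb_2$ is at least the first term of Eq. (33), which is positive. Complex conjugation covers the lower quadrant. Condition (14) therefore holds at every $K>K_c$.

Since $Q$ is even, the cross term in $|H_\omega|^2$, which is odd in $f$, drops out of Eq. (25). We are left with

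$$\sigma^2(\omega)=\frac1{2R^2}\int\frac{Q(f)}{f^2+\lambda^2}\left[\frac{\omega^2f^2}{|b_1(if)|^2}+\frac{\lambda^2}{|b_2(if)|^2}\right]df.\tag{34}$$

The first term comes from fluctuations of the amplitude of the mean field, and the second from those of its phase.

For the standard normal distribution, Eqs. (27)–(30) hold at all $K>K_c=\sqrt{8/\pi}$. For the Beta(2,2) distribution they hold for $4/(3\pi)<K<16/(9\pi)$. At the upper limit $a=1/2$, the desynchronized group disappears and $Q$ vanishes.

### B. A focus on strong coupling

Suppose in addition that $g$ has unbounded support and $g'(\omega)=O(\omega^{-2})$. As $K\to\infty$, we have $a\to\infty$ and $R\to1$. Part 1 of the Appendix shows that $b_1(if)\to1$ and $(if+a)b_2(if)\to1$, uniformly in $f$. For fixed $\omega$ we also have $\lambda/a\to1$. Equations (18) and (22) then give $H_\omega(f)/K\to-i$ uniformly in $f$, so that

$$\sigma^2(\omega)\sim\frac{K^2}2\int_Dg\,(1-q^2)\,d\omega'.\tag{35}$$

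The right-hand side does not depend on $\omega$. After rescaling by this width, the mixture (28) thus tends to a single Gaussian.

To evaluate Eq. (35) for the normal distribution, use $1-q^2=2q\bar\omega/a$ and put $|\omega'|=a+x/a$. Then $1-q^2\sim2\sqrt{2x}/a$ and $g\sim g(a)e^{-x}$. The integral is asymptotic to $2e^{-a^2/2}/a^2$, and

$$\sigma^2\sim e^{-a^2/2}.$$

The peak narrows very rapidly as the coupling grows.

## V. Rare events and power-law tails

Equation (35) shows that the width of the central peak is set by the rare oscillators that are too fast to synchronize. Consider the family of Ref. [5],

$$g_\mu(\omega)=\frac{A_\mu}{1+\omega^{2\mu}},\qquad A_\mu=\frac\mu\pi\sin\frac\pi{2\mu},\qquad\mu=1,2,\dots$$

Substituting $|\omega'|=ax$ in Eq. (35) gives

$$\sigma^2\sim A_\mu c_\mu K^{3-2\mu},\qquad c_\mu=2\int_1^\infty\frac{\sqrt{x^2-1}\,\big(x-\sqrt{x^2-1}\big)}{x^{2\mu}}dx.\tag{36}$$

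For $\mu\ge2$ the peak narrows algebraically. For the Cauchy–Lorentz case $\mu=1$, we find $c_1=4-\pi$ and $\sigma^2\sim(4/\pi-1)K$. Stronger coupling then *broadens* the peak: the desynchronized fraction falls as $1/K$, but the squared force exerted by each of its members grows as $K^2$.

In the Cauchy–Lorentz case the transfer function is elementary, even with a phase lag. Let the half-width be $\gamma$, and assume $K\cos\alpha>2\gamma$. Integrals against $g$ reduce to values at its pole $\omega_0$ in the upper half-plane, as in Ref. [15]. Equation (5) gives $z(\omega_0)=Re^{i\alpha}$. From Eq. (3) we then obtain

$$R^2=1-\frac{2\gamma}{K\cos\alpha},\qquad\lambda_0\equiv\lambda(\omega_0)=\frac K2\big(e^{-i\alpha}+R^2e^{i\alpha}\big).$$

Let $\Lambda_0$ be the real matrix of multiplication by $\lambda_0$, and put $p=KR^2\cos\alpha>0$. Equation (10) reads $k(\tau)=e^{-\Lambda_0\tau}k(0)$, with $[\Lambda_0-k(0)]w=KR^2e^{i\alpha}\,\mathrm{Re}\,w$. Therefore

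$$B(s)=(s+\Lambda_0)^{-1}\begin{pmatrix}s+p&0\\p\tan\alpha&1\end{pmatrix}.\tag{37}$$

Its determinant is $(s+p)/[(s+\lambda_0)(s+\lambda_0^*)]$, so condition (14) holds throughout the synchronized regime. Since $(1,-i)^{\mathsf T}$ is an eigenvector of $\Lambda_0$ with eigenvalue $\lambda_0$,

$$H_\omega(f)=-\frac{if+\lambda_0}{R\,(if+\lambda)}\left[\frac{i\omega f+\lambda p\tan\alpha}{if+p}+i\lambda\right].\tag{38}$$

For $\alpha=0$, the peak is also broad near the transition. On $a\le|f|\le2a$, the first harmonic in Eq. (24) stays bounded below as $a\to0$. On the same range, $p\le a$ and $\lambda_0\ge\gamma$, so the factor multiplying $Q$ in Eq. (34) is at least $\gamma^2/10$. Hence $\sigma^2(\omega)\ge\mathrm{const}/a$ across the synchronized band. A Cauchy–Lorentz population thus has its sharpest peak at intermediate coupling.

## VI. Conclusion

We have replaced the delta function in the distribution of instantaneous frequencies by the peak that a large finite population displays. Its center is given by Eq. (20) and its time-averaged profile by Eq. (28). Both are computable from $g$, $K$ and $\alpha$, together with the sampled natural frequencies for the center. In a single snapshot the profile remains random, with the law (27). The width reflects the tails of $g$, and it need not decrease with the coupling.

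Three limitations remain. The population is prepared in the stationary state, so runs started from uniformly random phases, such as those of Ref. [5], are not covered. The exponent $1/22$ results from worst-case estimates, and we do not expect it to be optimal. Finally, $N\to\infty$ is taken at fixed $K$, before any limit in $K$, so the critical window and the limit $T\to\infty$ at fixed $N$ are left open.

## Appendix: Error estimates

### 1. Response kernels

Let $F$ be one of $z$, $-i\omega z$, $\lambda z$ and $(a-\lambda)z$. The synchronized part of $R\chi[F]$ has $L^1$ norm at most $\int_Sg|F|\lambda^{-1}d\omega$, which is finite.

With $f=\bar\omega$ as the variable, the desynchronized part is, up to a phase, the Fourier transform of $\beta=\overline G_DF$. On each half-line, $F$ and $dF/df$ are bounded, since $|q|=a/(|\omega|+|f|)$ and $|dq/df|=|q/\omega|$. Equation (7) gives $\overline G_D(0)=0$ and

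$$\|\overline G_D\|_2\le\|g\|_{L^2(D)},\qquad\|\overline G_D'\|_2\le\|g'\|_{L^2(D)}+Ca^{-1/2}\sup_Dg.$$

Thus $\beta$ is continuous at 0, and $\beta,\beta'\in L^2$. By the Cauchy–Schwarz inequality and Plancherel's theorem, its Fourier transform has $L^1$ norm at most $C(\|\beta\|_2\|\beta'\|_2)^{1/2}$, with $C$ an absolute constant. This proves integrability.

In the setting of Sec. IV B, $1-b_1$ and $(s+a)b_2-1$ are the Laplace transforms of $\chi[-i\omega z]$ and $\chi[(a-\lambda)z]$. It suffices to show that the $L^1$ norms of these two functions vanish as $a\to\infty$. Note that $a\,g(a/2)\to0$, because $g$ is monotone and integrable.

On the synchronized band, $|F|\le|\omega|$ for both functions. The part of $\int_Sg|\omega|\lambda^{-1}d\omega$ with $|\omega|\le a/2$ tends to zero by dominated convergence, and the rest is at most $2a\,g(a/2)$.

Outside the band, $|F|\le2a$ and $|dF/df|\le2$. Moreover, $\|\overline G_D\|_2=o(a^{-1/2})$ and $\|\overline G_D'\|_2=O(a^{-3/2})$. Hence $\|\beta\|_2=o(a^{1/2})$ and $\|\beta'\|_2=O(a^{-1/2})$, and their product tends to zero.

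### 2. Nonlinear terms

Here we prove Eq. (19). Constants $C$ depend only on $g$, $K$, $\alpha$ and the stationary state. We take $T\ge1$ and write $\|\cdot\|_t$ for the norm of $L^2(0,t)$.

The main point is that perturbations of the reference trajectories grow at most polynomially:

$$J_j(t,t')\le3\,[1+a(t-t')]^2.\tag{A1}$$

For synchronized oscillators, $J_j\le1$. For the others, $J_j=\dot\psi_j(t)/\dot\psi_j(t')$, which is at most 3 if $|\omega_j|\ge2a$. If $a<|\omega_j|<2a$, then

$$3a\ge|\dot\psi_j|\ge a(1-|\sin\psi_j|)\ge\tfrac a2\cos^2\psi_j.$$

It follows that $|\dot\psi_j|^{-1/2}$ changes at a rate of at most $\sqrt{a/2}$. Thus $J_j^{1/2}\le1+\sqrt{3/2}\,a(t-t')$, which proves Eq. (A1).

Define

$$\Gamma(t)^2=\int_0^t\Big\|\frac1N\sum_jk_j(t,t')-k(t-t')\Big\|^2dt'.$$

Independence and Eq. (A1) give $\mathbb E\,\Gamma(t)^2\le CT^5/N$, and we also have $\mathbb E|\eta(t)|^2\le1/N$. Fix a large number $\Lambda$. By Markov's inequality, outside an event of probability $C/\Lambda$,

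$$\|\eta\|_T^2\le\Lambda T/N,\qquad\|\Gamma\|_T^2\le\Lambda T^6/N.$$

We work outside this event.

Set $M=\Lambda T^{3/2}N^{-1/2}$, and let $t_*$ be the largest time in $[0,T]$ with $\|\zeta\|_{t_*}\le M$. Then $\int_0^{t_*}|\zeta|\,dt\le Y$, where $Y=\Lambda T^2N^{-1/2}$. Let $X(t)=\max_j\sup_{t'\le t}|\xi_j(t')|$. Equations (8), (9) and (A1) give, for $t\le t_*$,

$$X\le CT^2\,(Y+TX^2+YX).$$

Since $X$ is continuous, $X(0)=0$ and $T^5Y\to0$, for large $N$ this implies

$$X\le C\Lambda T^4N^{-1/2}.\tag{A2}$$

Next, $|e^{i\theta_j}-u_j-iu_j\xi_j|\le X^2/2$. Inserting Eq. (9) into the definition of $\zeta$ and comparing with Eq. (11), we obtain

$$|h(t)|\le M\,\Gamma(t)+CT^2(TX^2+YX)\le M\,\Gamma(t)+C\Lambda^2T^{11}/N.\tag{A3}$$

Equation (15) and Young's inequality now give

$$\|\zeta\|_{t_*}\le CT\|\eta+h\|_{t_*}\le CM\big(\Lambda^{-1/2}+\Lambda^{1/2}T^4N^{-1/2}+\Lambda T^{11}N^{-1/2}\big).$$

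For $\Lambda$ large, and then $N$ large, this is less than $M/2$. Hence $t_*=T$, and Eqs. (A2) and (A3) hold on all of $[0,T]$.

By the definitions, $|\zeta|\le|\eta|+X$. Therefore $|\dot\theta_j-\dot\psi_j|\le aX+K(|\eta|+X)$, which gives the first limit in Eq. (19).

For the second, use $\|E_\lambda\|_1=1$ and $\|E_\lambda\|_2\le\sqrt{a/2}$ in Eqs. (16) and (17). For every $j\in\mathcal S$,

$$|L_{\omega_j}*h|(t)\le CM\big[\Gamma(t)+(|r|*\Gamma)(t)+\|\Gamma\|_T\big]+C\Lambda^2T^{11}/N,$$

$$|\rho_j-E_\lambda*\rho_j|(t)\le CX\big(X+|\eta(t)|+M\big).$$

The square bracket has expectation at most $CT^3N^{-1/2}$ at each $t\le T$. Both errors are thus $O(T^{11}/N)$ in probability, uniformly in $j$ and in the choice of $t$. This is $o(N^{-1/2})$ when $T=o(N^{1/22})$. Since $\Lambda$ is arbitrarily large, Eq. (19) follows.
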